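\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Semi-Online Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In semi-online bipartite matching, some online nodes are known in advance and the others, which account for a $\delta$ fraction of the optimum, are chosen by an adversary. Kumar, Purohit, Schild, Svitkina, and Vee gave an integral algorithm with competitive ratio $1-\delta+\delta^2(1-1/e)$ and conjectured that the optimal ratio is $1-\delta e^{-\delta}$. We prove this conjecture. Our algorithm runs in polynomial time, works on every bipartite graph, and does not need to know $\delta$. For every instance size, its guarantee is within $\delta$ edges of the best possible.

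We also solve the vertex-weighted problem. There the optimal ratio is a different function of $\delta$, which we determine on the whole range; it equals $1-\delta$ for $\delta\le 1/5$. Moreover, we find the best ratio for each individual predicted graph, in the limit where every node has many copies.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An online algorithm is usually judged against an adversary who controls the entire input. In applications, much of the input is routine and can be forecast, and only part of it comes as a surprise. Kumar, Purohit, Schild, Svitkina, and Vee~\cite{KPSSV} proposed the \emph{semi-online} model for this situation. The algorithm is shown one part of the input beforehand. An adversary supplies the rest and mixes the two parts in any order, and all decisions are final. The basic question is how much the algorithm must lose, as a function of the size of the unknown part.

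\subparagraph{Bipartite Matching.}

The main problem studied in~\cite{KPSSV} is bipartite matching. The online nodes are either \emph{predicted}, with edges known in advance, or \emph{adversarial}. The parameter $\delta\in[0,1]$ is the fraction of the optimum that disappears when the adversarial nodes are deleted. Thus $\delta=0$ is offline matching, and $\delta=1$ is the problem of Karp, Vazirani, and Vazirani~\cite{KVV}, whose RANKING algorithm has the optimal ratio $1-1/e$.

Kumar et al.\ obtained the ratio $1-\delta+\delta^2(1-1/e)$ for integral matchings and $1-\delta e^{-\delta}$ for fractional ones. They noted that the latter is optimal, by a hardness result of Esfandiari, Korula, and Mirrokni~\cite{EKM}, and conjectured that it is also the optimal integral ratio. To our knowledge their integral bound has not been improved, except that plain RANKING does better once $\delta>1/(e-1)$. The conjecture does not follow from the fractional result by any general principle. For example, the optimal fractional and integral ratios differ when all online nodes have degree two~\cite{BCH}.

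\subparagraph{Main Results.}

We prove the conjecture (Theorem~\ref{thm:main}): a randomized polynomial time algorithm has ratio $1-\delta e^{-\delta}$ on every bipartite graph, for all $\delta$ simultaneously. At $\delta=1/2$, for instance, the ratio rises from about $0.658$ to about $0.697$.

The algorithm is described in Section~\ref{sec:forest}. Like that of~\cite{KPSSV}, it rounds a fractional matching of the predicted nodes and reserves the unmatched offline nodes for the adversarial arrivals. It ranks a reserved node $u$ by a uniform number in $[x_u,1]$, where $x_u$ is the fractional degree of $u$. The rounding is such that, when $u$ is not reserved, the other nodes are only more likely to be reserved. We show that this is all the independence that the primal-dual analysis of RANKING needs. Section~\ref{sec:optimal} then chooses the fractional matching and derives the ratio.

In Section~\ref{sec:hardness} we give a finite form of the known hardness bound. With $n$ nodes per side, a perfect matching, and $d=\delta n$ adversarial nodes, no algorithm can guarantee more than $n(1-\delta e^{-\delta})+\delta$ edges. We do not close the remaining gap of $\delta$ edges. For $d=n$, the exact finite value is the subject of a separate conjecture of~\cite{KVV}; see~\cite{Feige}.

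\subparagraph{Extensions.}

Section~\ref{sec:weights} allows weights on the offline nodes. For any given predicted graph, a concave program yields a ratio that our algorithm attains and that is best possible in the limit where every node has many copies (Theorem~\ref{thm:instance}). Minimizing over predicted graphs gives the optimal vertex-weighted ratio $\rho(\delta)$, as an explicit optimization over three real variables (Theorem~\ref{thm:weighted}). The conjectured formula does not survive: $\rho(\delta)<1-\delta e^{-\delta}$ for all $0<\delta<1$, and $\rho(\delta)=1-\delta$ for $\delta\le 1/5$. With weights the algorithm must be given $\delta$, and the polynomial time version loses an arbitrarily small $\epsilon$.

\subparagraph{Other Related Work.}

Our online rule adapts the perturbed greedy rule of Aggarwal, Goel, Karande, and Mehta~\cite{AGKM}, and its analysis adapts the randomized primal-dual method of Devanur, Jain, and Kleinberg~\cite{DJK}. In the unweighted case we start from the same fractional degrees as~\cite{KPSSV}, those of the matching skeleton~\cite{GKK,LS}. The concavity of $re^{-r}$ enters our proof as it does their fractional analysis.

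The closest work on the rounding side is by Pollner, Saberi, and Wikum~\cite{PSW}. They study two-stage matching, in which the second stage is drawn from a known distribution and arrives as one batch. They show that the dependent rounding of Gandhi, Khuller, Parthasarathy, and Srinivasan~\cite{GKPS} makes the availabilities of offline nodes negatively associated. We need only a one-node consequence of negative association, which Qiu and Singla~\cite{QS} call weak negative regression. We prove it directly for the standard top-down sampler on a forest, so as to be self-contained. What is new here is its use against nodes that arrive one at a time. For matching in batches, see also~\cite{LS,FNS,JM}.

\section{Model}
\label{sec:model}

We use the model of~\cite{KPSSV}. A bipartite graph $G$ has offline nodes $U$ and online nodes $V=V_P\cup V_A$. The subgraph $H$ induced on $U\cup V_P$ is the \emph{predicted graph}, and it is known from the start. The nodes of $V$ arrive one by one with their edges, and each must be matched to a free neighbor or dropped at once. The adversary fixes $G$ and the arrival order knowing the algorithm but not its random choices. An arriving node whose neighborhood equals that of a predicted node not yet seen is treated as that node; this only exchanges the names of two identical nodes. We may therefore assume that the algorithm knows which predicted node, if any, has arrived.

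Each $u\in U$ has a known weight $w_u\ge 0$, and the weight of a matching is the total weight of the offline nodes that it covers. The original problem is the \emph{unweighted} case $w_u=1$. Let $\nu(\cdot)$ denote the maximum weight of a matching, assume $\nu(G)>0$, and put
\[
\delta(G)=1-\frac{\nu(H)}{\nu(G)}.
\]
We write $\ALG$ for the weight obtained by an algorithm. Its competitive ratio is at least $c$ if $\E[\ALG]\ge c\,\nu(G)$ on all instances under consideration. In running times we count drawing a uniform real number as one step.

For a fractional matching $f$ in $H$, let $f_z\le 1$ be the sum of $f$ over the edges at the node $z$. The \emph{load vector} of $f$ is $x=(f_u)_{u\in U}$, and $\calP$ is the polytope of all load vectors. It is closed downward. Since $H$ is bipartite, $\max_{x\in\calP}w\cdot x=\nu(H)$. All of our bounds are expressed through the functions
\[
\varphi(x,a)=x+a\,(1-e^{x-1})\quad(x,a\in\mathbb{R}),
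\qquad
\Phi(x,a)=\sum_{u\in U}w_u\,\varphi(x_u,a_u)\quad(x,a\in[0,1]^U).
\]
For $a\ge 0$, $\varphi$ is concave in $x$. On $[0,1]^2$ it is affine and nondecreasing in $a$, and $0\le\partial\varphi/\partial x\le 1$.

\section{Forest Sampling Algorithm}
\label{sec:forest}

In this section we turn an arbitrary fractional matching $f$ in $H$, with load vector $x$, into an integral semi-online algorithm. The choice of $f$ is left to later sections.

\paragraph*{Preprocessing Phase} We first make the support of $f$ acyclic. While it contains a cycle, necessarily of even length, we alternately raise and lower $f$ along the cycle by the same amount until some edge drops to zero. This preserves every $f_z$. An edge with $f_e=1$ is isolated in the support, and we put it in the matching. Let $F$ be the forest on all remaining nodes of $H$ formed by the edges with $0<f_e<1$.

Root each tree of $F$ arbitrarily. Let $p_z$ be the value of $f$ on the edge from $z$ to its parent, with $p_z=0$ at a root. Each node $z$ of $F$ independently makes a \emph{choice} $c(z)$, which is a child of $z$ or the symbol $\bot$, with probabilities
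\begin{equation}\label{eq:choice}
\Pr[c(z)=z']=\frac{f_{zz'}}{1-p_z}\quad\text{for each child $z'$},
\qquad
\Pr[c(z)=\bot]=\frac{1-f_z}{1-p_z}.
\end{equation}
These sum to one. Algorithm~\ref{alg:pre} carries out the choices from the top down.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{Predicted graph $H$, fractional matching $f$ with load vector $x$}
\KwResult{Matching $M$ in $H$, reserved set $R$, priorities $\pi$}
Cancel cycles in the support of $f$, and let $M\gets\{e: f_e=1\}$\;
Root the trees of $F$, and draw the choices $c(z)$ according to~\eqref{eq:choice}\;
\ForEach{node $z$ of $F$, parents before children}{
  \lIf{$z$ is not matched to its parent and $c(z)\ne\bot$}{add $\{z,c(z)\}$ to $M$}
}
$R\gets$ the nodes of $U$ not covered by $M$\;
\ForEach{$u\in U$ with $x_u<1$}{
  draw the \emph{rank} $y_u$ uniformly from $[x_u,1]$, independently of everything else\;
  $\pi_u\gets w_u(1-e^{y_u-1})$\;
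}
\caption{Forest Sampling: Preprocessing Phase.}
\label{alg:pre}
\end{algorithm}

\paragraph*{Online Phase} A predicted node is matched according to $M$, and is dropped if $M$ does not cover it. An adversarial node $v$ is matched to its free neighbor in $R$ of highest priority $\pi_u$, if it has a free neighbor in $R$. Ties are broken by a fixed order on $U$. The two kinds of online nodes use disjoint sets of offline nodes, so the way they are interleaved has no effect.

\paragraph*{Analysis} We begin with two properties of the sampler. The first lets us move the root to whichever node we are analyzing.

\begin{lemma}\label{lem:law}
The distribution of $M$ does not depend on the choice of roots. Each $u\in U$ lies in $R$ with probability $1-x_u$.
\end{lemma}

\begin{proof}
Fix a matching $N$ in $F$, and let $Z$ be the set of nodes that $N$ does not match to their parents. By induction on depth, the sampler outputs $N$ on $F$ exactly when every $z\in Z$ chooses its partner in $N$, or chooses $\bot$ if it has none. Apart from the roots, the nodes of $Z$ correspond bijectively, through their parent edges, to the edges of $F$ outside $N$. By~\eqref{eq:choice}, the probability of $N$ is therefore
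\[
\frac{\prod_{e\in N}f_e\ \prod_{z\text{ not covered by }N}(1-f_z)}{\prod_{e\in F\setminus N}(1-f_e)},
\]
which does not involve the roots. If $u$ is in $F$, root its tree at $u$. Then $u\in R$ exactly when $c(u)=\bot$, which has probability $1-x_u$. If $u$ is not in $F$, then $x_u=1$ and $u\notin R$.
\end{proof}

In particular, with probability one every reserved node has a rank.

\begin{lemma}\label{lem:coupling}
Fix $u\in U$ with $x_u<1$. The set $R$ can be sampled jointly with a set $R^-\subseteq U\setminus\{u\}$ so that
\begin{itemize}
\item $R^-$ is independent of the event $u\in R$;
\item $R^-\subseteq R$ always, and $R=R^-\cup\{u\}$ whenever $u\in R$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:law}, we may root the tree containing $u$ at $u$. Let $M^-$ be the matching obtained by resetting $c(u)$ to $\bot$ and keeping all other choices. Let $R^-$ consist of the offline nodes other than $u$ that $M^-$ does not cover. Then $R^-$ is independent of $c(u)$. If $u\in R$, then $c(u)=\bot$ and $M=M^-$. It remains to show that $R^-\subseteq R$. The two matchings agree outside the tree of $u$, so we consider only that tree.

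Call a node \emph{taken} if it is matched to its parent. We claim that
\begin{enumerate}
\item an online node that is taken in $M^-$ is taken in $M$;
\item an offline node that is taken in $M$ is taken in $M^-$.
\end{enumerate}
The claim holds for $u$, which is never taken, and for its children, which are online and are not taken in $M^-$. Let $z$ be a deeper node, with parent $z'$. In either matching, $z$ is taken exactly when $z'$ is not taken and $c(z')=z$. The choice $c(z')$ is the same in both matchings, and $z$ and $z'$ lie on opposite sides of the graph. So the contrapositive of the claim for $z'$ gives the claim for $z$, and the claim follows by induction on depth.

An offline node is uncovered exactly when it is not taken and its choice is $\bot$. By the second part of the claim, every node of $R^-$ is uncovered in $M$.
\end{proof}

For a set $S$ of offline nodes with fixed priorities, the \emph{run on $S$} is the online phase for the adversarial nodes with $S$ in place of $R$. The following monotonicity property is standard.

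\begin{lemma}\label{lem:monotone}
If $S\subseteq S'$, then at every time each node of $S$ that is free in the run on $S$ is also free in the run on $S'$.
\end{lemma}

\begin{proof}
Assume this holds just before $v$ arrives, and that $v$ takes $u$ in the run on $S'$. If $u$ is in $S$ and is free in the run on $S$, then it is the best free neighbor of $v$ in that run too, so $v$ takes it there as well. Hence the statement still holds after $v$.
\end{proof}

When an adversarial node $v$ is matched to $u$, we split the weight $w_u$ into $\alpha_u=w_ue^{y_u-1}$ and $\beta_v=\pi_u$. All other $\alpha_u$ and $\beta_v$ are zero.

\begin{lemma}\label{lem:gain}
For every edge $\{u,v\}$ of $G$ with $v\in V_A$, we have $\E[\alpha_u+\beta_v]\ge w_u(1-e^{x_u-1})$.
\end{lemma}

\begin{proof}
We may assume $w_u>0$ and $x_u<1$. Take $R^-$ from Lemma~\ref{lem:coupling}, and condition on $R^-$ and on the ranks of all nodes other than $u$. Under this conditioning, $u$ is still reserved with probability $1-x_u$, and $y_u$ is still uniform on $[x_u,1]$, independently of whether $u$ is reserved. Let $\tau$ be the priority of the partner of $v$ in the run on $R^-$, with $\tau=0$ if $v$ has no partner. The conditioning fixes $\tau$.

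Since $R^-\subseteq R$, Lemma~\ref{lem:monotone} shows that this partner, if it exists, is also free when $v$ arrives in the actual run. Hence $\beta_v\ge\tau$, \emph{whether or not $u$ is reserved}. If $\tau\ge w_u(1-e^{x_u-1})$, we are done. Otherwise, write $\tau=w_u(1-e^{\theta-1})$ with $\theta\in(x_u,1]$.

Suppose that $u\in R$ and $y_u<\theta$, so that $R=R^-\cup\{u\}$ and $\pi_u>\tau$. If $u$ is still free when $v$ arrives, then the runs on $R$ and $R^-$ have made the same decisions so far, and $v$ takes $u$. So in any case $u$ is matched to an adversarial node. In the conditional space we therefore have
\[
\E[\alpha_u]\ \ge\ (1-x_u)\int_{x_u}^{\theta}w_ue^{y-1}\,\frac{dy}{1-x_u}
\ =\ w_u\big(e^{\theta-1}-e^{x_u-1}\big).
\]
Adding $\beta_v\ge w_u(1-e^{\theta-1})$ and removing the conditioning proves the lemma.
\end{proof}

\begin{theorem}\label{thm:rounding}
Let $x\in\calP$, let $M^*$ be any matching in $G$, and let $A$ be the set of offline nodes that $M^*$ matches to adversarial nodes. Forest Sampling with load vector $x$ satisfies
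\[
\E[\ALG]\ \ge\ \sum_{u\in U}w_ux_u+\sum_{u\in A}w_u\big(1-e^{x_u-1}\big)\ =\ \Phi(x,\one_A).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:law}, $M$ has expected weight $\sum_u w_ux_u$. The adversarial nodes collect $\sum_u\alpha_u+\sum_v\beta_v$. This is at least the sum of $\alpha_u+\beta_v$ over the edges $\{u,v\}\in M^*$ with $v\in V_A$. Apply Lemma~\ref{lem:gain} to each of these edges.
\end{proof}

\section{Balanced Sampling}
\label{sec:optimal}

In this section all weights equal one. We prove the conjecture of~\cite{KPSSV}, with no assumption on the graph.

\begin{theorem}\label{thm:main}
There is a randomized polynomial time algorithm for integral semi-online bipartite matching that, without knowing $\delta=\delta(G)$, finds a matching of expected size at least $(1-\delta e^{-\delta})\,\nu(G)$ on every instance.
\end{theorem}

\subsection{Main Ideas and Intuition}

Suppose that $G$ has a perfect matching with $n$ edges and that $H$ is complete. The even fractional matching has $x_u=1-\delta$ everywhere. Since $|A|=\delta n$, Theorem~\ref{thm:rounding} gives $(1-\delta)n+\delta n(1-e^{-\delta})=(1-\delta e^{-\delta})n$, as desired.

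The analysis in~\cite{KPSSV} uses only the probabilities with which single nodes are reserved, and these do not suffice for this bound. If $1/\delta$ is an integer, split $U$ into $1/\delta$ blocks of size $\delta n$ and reserve one block at random. Every node is then reserved with the correct probability. But an adversary who places the hard instance of~\cite{KVV} on one fixed block holds the ratio to $1-\delta+\delta^2(1-1/e)+o(1)$. Lemma~\ref{lem:coupling} rules out such positive correlations.

For general $H$ the loads cannot be made equal, and the adversary would like $A$ to consist of heavily loaded nodes. We make the loads as even as possible. Then every maximum matching of $H$ must itself use many heavily loaded nodes, which leaves few of them for $A$.

\subsection{Proof of Theorem~\ref{thm:main}}

Among the fractional matchings of $H$ of size $\nu(H)$, let $f$ minimize $\sum_u x_u^2$, where $x$ is its load vector. This is a convex quadratic program, so it can be solved exactly in polynomial time~\cite{KTK}. The algorithm is Forest Sampling applied to $f$.

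\begin{lemma}\label{lem:majorize}
Let $B\subseteq U$ be the set covered by a maximum matching of $H$, and let $\psi:[0,1]\to\mathbb{R}$ be nondecreasing. Then
\[
\sum_{u\in B}\psi(x_u)\ \ge\ \sum_{u\in U}x_u\,\psi(x_u).
\]
\end{lemma}

\begin{proof}
For $t<1$, let $U_t=\{u:x_u\le t\}$, and let $\Gamma(U_t)$ be its set of neighbors in $H$. Take $v\in\Gamma(U_t)$, adjacent to $u\in U_t$. We have $f_v=1$, since otherwise $f$ could be increased on $\{u,v\}$. Also $f_{u'v}=0$ for every $u'\notin U_t$, since otherwise moving a little mass from $\{u',v\}$ to $\{u,v\}$ would decrease the sum of squares. Hence
\[
\sum_{u\in U_t}x_u=|\Gamma(U_t)|\ge|B\cap U_t|.
\]
As $\sum_{u\in U}x_u=\nu(H)=|B|$, it follows that $|B\setminus U_t|\ge\sum_{u\notin U_t}x_u$. So the lemma holds when $\psi$ is the indicator of $(t,1]$, and it holds with equality when $\psi$ is constant. On the finitely many values $x_u$, every nondecreasing function is a constant plus a nonnegative combination of such indicators.
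\end{proof}

Start with a maximum matching of $H$, and apply augmenting paths until it becomes a maximum matching $M^*$ of $G$. Augmentation never uncovers a node, so $M^*$ covers at least, and hence exactly, $\nu(H)$ predicted nodes. Let $B$ and $A$ be the sets of offline nodes that $M^*$ matches to predicted and to adversarial nodes, respectively. Then $|B|=\nu(H)$ and $|A|=\delta\,\nu(G)$.

\begin{lemma}\label{lem:loss}
$\sum_{u\in A}e^{x_u-1}\le\delta e^{-\delta}\,\nu(G)$.
\end{lemma}

\begin{proof}
Let $\kappa=(1-\delta)e^{-\delta}$ and $\psi(t)=\max\{e^{t-1},\kappa\}$. The function $re^{-r}$ is concave on $[0,1]$, and its tangent at $r=\delta$ is $\delta^2e^{-\delta}+\kappa r$. Therefore
\begin{equation}\label{eq:tangent}
(1-t)\,\psi(t)\ \le\ \delta^2e^{-\delta}+\kappa(1-t)\qquad\text{for }t\in[0,1].
\end{equation}
Put $Z=A\cup B$, so that $|Z|=\nu(G)$. Then
\begin{align*}
\sum_{u\in A}e^{x_u-1}
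&\le\sum_{u\in Z}\psi(x_u)-\sum_{u\in B}\psi(x_u)\\
&\le\sum_{u\in Z}(1-x_u)\,\psi(x_u)-\sum_{u\in U\setminus Z}x_u\,\psi(x_u)
&&\text{by Lemma~\ref{lem:majorize}}\\
&\le\delta^2e^{-\delta}|Z|+\kappa\Big(|Z|-\sum_{u\in U}x_u\Big)
&&\text{by~\eqref{eq:tangent} and $\psi\ge\kappa$}\\
&=\big(\delta^2e^{-\delta}+\kappa\delta\big)\,\nu(G)=\delta e^{-\delta}\,\nu(G).
&&\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:rounding} and Lemma~\ref{lem:loss},
\[
\E[\ALG]\ \ge\ \nu(H)+|A|-\sum_{u\in A}e^{x_u-1}\ \ge\ \nu(G)-\delta e^{-\delta}\,\nu(G).
\]
The value of $\delta$ was used only in the analysis.
\end{proof}

\section{Hardness}
\label{sec:hardness}

In this section we prove a converse to Theorem~\ref{thm:rounding}. The construction is the random triangular instance of~\cite{KVV}, presented after all predicted nodes.

\begin{lemma}\label{lem:triangle}
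Fix $H$, an algorithm, and a partition of $U$ into groups $T_1,\dots,T_m$, where all nodes of $T_j$ have the same weight $\bar w_j$. Present the predicted nodes first, and let $\bar x_j$ be the expected fraction of $T_j$ matched to them. For any integers $0\le\ell_j\le|T_j|$, the instance can be completed so that:
\begin{itemize}
\item the set $A$ of all neighbors of $V_A$ is perfectly matchable to $V_A$, and $|A\cap T_j|=\ell_j$ for all $j$;
\item $\E[\ALG]\le\sum_j\bar w_j\big(|T_j|\,\bar x_j+\ell_j(1-e^{\bar x_j-1})+1-\bar x_j\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the groups one after another, with independent randomness. Consider a group $T$ with parameters $\ell\ge1$ and $r=1-\bar x$. Draw a uniformly random sequence $u_1,\dots,u_\ell$ of distinct nodes of $T$. Then present $v_1,\dots,v_\ell$, where $v_i$ is adjacent to $u_i,\dots,u_\ell$.

Let $i\le k$. Given the random choices of the algorithm and everything it has seen up to and including $v_i$, the node $u_k$ is uniform among the $\ell-i+1$ neighbors of $v_i$. So $v_i$ is matched to $u_k$ with probability at most $1/(\ell-i+1)$. These bounds sum over $i\le k$ to at most $-\ln(1-k/\ell)$. Also, the predicted nodes leave $u_k$ free with probability exactly $r$. Thus $u_k$ is matched to an adversarial node with probability at most $h(k/\ell)$, where
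\[
h(t)=\min\{r,\,-\ln(1-t)\},\qquad h(1)=r.
\]
Since $h$ is nonnegative and nondecreasing,
\[
\sum_{k=1}^{\ell}h(k/\ell)\ \le\ \ell\int_0^1h(t)\,dt+r\ =\ \ell(1-e^{-r})+r.
\]
Summing over the groups gives the stated bound on average over the random instance. Hence some fixed instance satisfies it.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $1\le d\le n$ and $\delta=d/n$. For every algorithm, even one that knows $d$, there is an unweighted instance with $n$ nodes per side, $d$ adversarial nodes, and a perfect matching, on which $\E[\ALG]\le n(1-\delta e^{-\delta})+\delta$.
\end{theorem}

\begin{proof}
Let $H$ be complete with $n-d$ predicted nodes. Apply Lemma~\ref{lem:triangle} with one group and $\ell=d$. The resulting graph has a perfect matching. With $r=1-\bar x\ge\delta$, we get
\[
\E[\ALG]\le n(1-r)+d(1-e^{-r})+r.
\]
If $d<n$, the right side is nonincreasing in $r$, as its derivative is $-n+de^{-r}+1\le0$. If $d=n$, then $r=\delta=1$. In both cases the right side is at most its value at $r=\delta$, which is the claimed bound.
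\end{proof}

\section{Extensions -- Vertex Weights}
\label{sec:weights}

We now allow arbitrary weights. The algorithm is given a number $\delta$ and the promise that $\delta(G)\le\delta$, and ratios are taken over instances that keep the promise. We will see below that this information is necessary. Throughout, $W=\nu(H)>0$.

We use Sion's minimax theorem~\cite{Sion} in the following form. If $X$ and $Y$ are nonempty compact convex sets and $g:X\times Y\to\mathbb{R}$ is continuous, quasiconcave in its first argument, and quasiconvex in its second, then $\max_X\min_Y g=\min_Y\max_X g$. In particular, $g$ has a saddle point.

\subsection{The best ratio for a given predicted graph}

We describe an optimal matching by two vectors $a$ and $b$, which record the offline nodes that it gives to adversarial and to predicted nodes. Define
\begin{gather*}
\calQ=\big\{(a,b)\in[0,1]^U\times\calP:\ a+b\le\one,\quad (1-\delta)\,w\cdot(a+b)\le W\le w\cdot(a+b)\big\},\\
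\rho_H(\delta)=\max_{x\in\calP}\ \min_{(a,b)\in\calQ}\ \frac{\Phi(x,a)}{w\cdot(a+b)}.
\end{gather*}
The polytope $\calQ$ contains $(0,\one_C)$, where $C\subseteq U$ is the set covered by a maximum weight matching of $H$. Hence $\calQ$ is nonempty and $\rho_H(\delta)\le1$.

Let $H^k$ be obtained from $H$ by replacing each node with $k$ copies, keeping the weights, and each edge with a complete bipartite graph between the copies. Averaging over copies maps the load vectors of $H^k$ onto $\calP$, so $\nu(H^k)=kW$.

\begin{theorem}\label{thm:instance}
Fix $H$, $w$, and $\delta\in[0,1]$.
\begin{enumerate}
\item For every $k\ge1$, Forest Sampling with a suitable load vector has ratio at least $\rho_H(\delta)$ on instances with predicted graph $H^k$. For $H$ itself, a load vector giving ratio $\rho_H(\delta)-\epsilon$ can be computed in time polynomial in the input size and $\log(1/\epsilon)$.
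\item No algorithm has ratio more than $\rho_H(\delta)+O(1/k)$ on instances with predicted graph $H^k$, where the constant depends only on $H$ and $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x$ attain the maximum in the definition of $\rho_H(\delta)$, and give every copy of $u$ the load $x_u$. Take a maximum weight matching of $G$. Let $a_u$ and $b_u$ be the fractions of the copies of $u$ that it matches to adversarial and to predicted nodes. Then $b\in\calP$ and $k\,w\cdot(a+b)=\nu(G)\ge kW$, so the promise gives $(a,b)\in\calQ$. By Theorem~\ref{thm:rounding},
\[
\E[\ALG]\ge k\,\Phi(x,a)\ge\rho_H(\delta)\,\nu(G).
\]
The inner minimum in the definition of $\rho_H(\delta)$ is a concave function of $x$, with Lipschitz constant at most $w(U)/W$ in the maximum norm, where $w(U)=\sum_u w_u$. Its value and a supergradient can be computed to any precision by linear-fractional programming over $\calQ$. The ellipsoid method~\cite{GLS} therefore maximizes it over $\calP$ to within $\epsilon$ in the stated time.

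For the second part, define for $a\in[0,1]^U$
\[
\opt(a)=\max\{w\cdot(a+b): b\in\calP,\ a+b\le\one\}
=\max_{b\in\calP}\sum_u w_u\min\{1,a_u+b_u\}.
\]
The two expressions agree because $\calP$ is closed downward. The second shows that $\opt$ is nondecreasing and that $|\opt(a)-\opt(a')|\le\sum_u w_u|a_u-a'_u|$.

Fix an algorithm, let the copies of each offline node form a group, and let $\bar x$ be as in Lemma~\ref{lem:triangle}. Since $\bar x\in\calP$, some $(a,b)\in\calQ$ satisfies $\Phi(\bar x,a)\le\rho_H(\delta)K$, where $K=w\cdot(a+b)$. We have $\opt(0)=W\le K\le\opt(a)$, so $\opt(\lambda a)=K$ for some $\lambda\in[0,1]$. Apply Lemma~\ref{lem:triangle} with $\ell_u=\lfloor k\lambda a_u\rfloor$. In the resulting graph, the adversarial nodes can cover all of $A$ and nothing else. Hence
\[
\nu(G)=w(A)+\nu(H^k-A)=k\,\opt(\ell/k),
\qquad\text{so}\qquad
kK-w(U)\le\nu(G)\le kK.
\]
The upper bound shows that the promise is kept. The lemma also gives
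\[
\E[\ALG]\le k\,\Phi(\bar x,a)+w(U)\le\rho_H(\delta)\,kK+w(U).
\]
Dividing by $\nu(G)$ and using $K\ge W$ completes the proof.
\end{proof}

\subsection{The best ratio over all predicted graphs}

Fix $0<\delta<1$; at the endpoints the optimal ratios are $1$ and $1-1/e$~\cite{KVV,AGKM}. Define
\[
L(q,s,t)=(1-\delta)\,\varphi(1-qs,\,s)+\delta\,\varphi\big(q(1-t),\,t\big),
\qquad
\rho(\delta)=\max_{q\in[0,1]}\ \min_{s,t\in[0,1]}L(q,s,t).
\]
One can picture two classes of offline nodes, of which the predicted graph alone would use only the first. The adversary targets fractions $s$ and $t$ of the two classes, and $q$ measures how much load the algorithm moves from the first class to the second.

\begin{theorem}\label{thm:weighted}
The optimal competitive ratio for vertex-weighted semi-online matching is $\rho(\delta)$, and $\rho(\delta)-\epsilon$ can be achieved in polynomial time. Moreover, $\rho(\delta)=1-\delta$ for $\delta\le1/5$, and $1-\delta<\rho(\delta)<1-\delta e^{-\delta}$ for $1/5<\delta<1$.
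\end{theorem}

By Theorem~\ref{thm:instance}, the first sentence amounts to $\inf_{H,w}\rho_H(\delta)=\rho(\delta)$. We prove the two inequalities in turn. For $q\in[0,1]$, let
\[
m_1=\min_{s\in[0,1]}\varphi(1-qs,s),\qquad m_0=\min_{t\in[0,1]}\varphi(q(1-t),t),
\]
so that $\min_{s,t}L(q,s,t)=(1-\delta)m_1+\delta m_0$.

\begin{lemma}\label{lem:pointwise}
We have $0\le m_1-m_0\le1-q$. For all real $a,b\ge0$ with $a+b\le1$ and all $c\in\{0,1\}$,
\[
\varphi\big(qb+(1-q)c,\ a\big)\ \ge\ m_0(a+b)+(m_1-m_0)c.
\]
\end{lemma}

\begin{proof}
The first claim follows from $1-qs=q(1-s)+(1-q)$ and $0\le\partial\varphi/\partial x\le1$.

Let $c=0$. Write $a=\sigma t$ and $b=\sigma(1-t)$ with $\sigma,t\in[0,1]$. Then
\begin{equation}\label{eq:scale}
\varphi(qb,a)=\sigma\Big(q(1-t)+t\big(1-e^{\sigma q(1-t)-1}\big)\Big)\ \ge\ \sigma\,\varphi(q(1-t),t)\ \ge\ \sigma m_0.
\end{equation}

Let $c=1$, and put $s=1-b$. We must show that $\varphi(1-qs,a)\ge m_1-m_0(s-a)$ for $0\le a\le s$. Both sides are affine in $a$, and the case $a=s$ holds by the definition of $m_1$. The case $a=0$ reads $1-qs\ge m_1-m_0s$, which is affine in $s$. It holds at $s=0$ because $m_1\le\varphi(1,0)=1$, and at $s=1$ by the first claim.
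\end{proof}

\begin{lemma}\label{lem:weighted-lower}
For every $H$ and $w$, we have $\rho_H(\delta)\ge\rho(\delta)$.
\end{lemma}

\begin{proof}
The ratio $\Phi(x,a)/(w\cdot(a+b))$ is concave in $x$. In $(a,b)$ it is a quotient of affine functions with positive denominator, and so it is quasiconvex. By the minimax theorem, it suffices to find a good $x\in\calP$ for each fixed $(a,b)\in\calQ$.

Let $q$ attain $\rho(\delta)$, let $C$ be the set covered by a maximum weight matching of $H$, and take $x=qb+(1-q)\one_C\in\calP$. Apply Lemma~\ref{lem:pointwise} at every node, and use $m_1\ge m_0$ and $W\ge(1-\delta)\,w\cdot(a+b)$. This gives
\[
\Phi(x,a)\ \ge\ m_0\,w\cdot(a+b)+(m_1-m_0)W\ \ge\ \big((1-\delta)m_1+\delta m_0\big)\,w\cdot(a+b),
\]
and the coefficient on the right is $\rho(\delta)$.
\end{proof}

For $s,t\in[0,1]$, the function $L$ is concave in $q\in\mathbb{R}$. For $q\in[0,1]$, it is convex in $(s,t)\in[0,1]^2$, because $se^{-qs}$ is concave on $[0,1]$. So $L$ has a saddle point $(q^*,s^*,t^*)$ in $[0,1]^3$, with value $\rho(\delta)$.

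\begin{lemma}\label{lem:saddle}
We have $q^*<1$, $t^*<1$, and $s^*>0$. Moreover, $L(q,s^*,t^*)\le\rho(\delta)$ for all $q\ge0$.
\end{lemma}

\begin{proof}
Suppose $q^*=1$. The function $L(1,s,t)=1-(1-\delta)se^{-s}-\delta te^{-t}$ has the unique minimizer $s=t=1$. But $L(q,1,1)=(1-\delta)(2-q-e^{-q})+\delta(1-1/e)$ is strictly decreasing on $[0,1]$, so $q=1$ does not maximize it. Hence $q^*<1$.

At $q=q^*$ and $t=1$ we have $\partial L/\partial t=\delta(1-q^*)(1-1/e)>0$, so $t^*<1$. If $s^*=0$, then $L(q,s^*,t^*)=1-\delta+\delta\varphi(q(1-t^*),t^*)$ is strictly increasing on $[0,1]$, which would force $q^*=1$. So $s^*>0$.

Finally, the concave function $L(\cdot,s^*,t^*)$ attains its maximum over $[0,1]$ at a point $q^*<1$. That point therefore maximizes it over $[0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:weighted-upper}
For every $\epsilon>0$, there are $H$ and $w$ with $\rho_H(\delta)\le\rho(\delta)+\epsilon$.
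\end{lemma}

\begin{proof}
Choose rational $s\in(0,1]$ and $t\in[0,1)$, and positive integers $n_1,n_0$ with $n_1s=n_0(1-t)$. Let $U$ consist of a first class of $n_1$ nodes of weight $(1-\delta)/n_1$ each, and a second class of $n_0$ nodes of weight $\delta/n_0$ each. Let there be $n_1$ predicted nodes, each adjacent to all of $U$. Then $\calP=\{x\in[0,1]^U:\sum_ux_u\le n_1\}$ and $1-\delta\le W\le1$.

Let $a$ equal $s$ on the first class and $t$ on the second, and let $b=\one-a$. Then $\sum_ub_u=n_1$ and $w\cdot(a+b)=1$, so $(a,b)\in\calQ$.

Take any $x\in\calP$, with averages $\bar x_1$ and $\bar x_0$ on the two classes, and put $q=\bar x_0/(1-t)$. Then $\bar x_1\le1-n_0\bar x_0/n_1=1-qs$. By concavity and monotonicity of $\varphi$ in its first argument, $\Phi(x,a)\le L(q,s,t)$. Therefore
\[
\rho_H(\delta)\le\max_{0\le q\le1/(1-t)}L(q,s,t).
\]
By Lemma~\ref{lem:saddle} and continuity, the right side tends to $\rho(\delta)$ as $(s,t)\to(s^*,t^*)$.
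\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
The first sentence follows from Theorem~\ref{thm:instance} and Lemmas~\ref{lem:weighted-lower} and~\ref{lem:weighted-upper}. It remains to estimate $\rho$.

Taking $q=0$ shows that $\rho(\delta)\ge1-\delta$. On the other hand, $1-e^{-q/2}\le q/2$ gives
\[
L(q,1/2,0)\le1-\delta+q(5\delta-1)/4.
\]
Hence $\rho(\delta)=1-\delta$ for $\delta\le1/5$.

For $q\le0.4$ we have $1-e^{q-1}\ge q$, and so $m_0\ge q$. From $1-e^{-qs}\ge qs-q^2/2$ we get $m_1\ge1-q/4-q^2/2$. Thus $\rho(\delta)\ge1-\delta+q(5\delta-1)/4-q^2/2$, which exceeds $1-\delta$ for small $q>0$ when $\delta>1/5$.

Finally, the points $1-q^*\delta$ and $q^*(1-\delta)$ are distinct because $q^*<1$. Their average with weights $1-\delta$ and $\delta$ is $1-\delta$. Strict concavity of $\varphi(\cdot,\delta)$ now gives
\[
\rho(\delta)\le L(q^*,\delta,\delta)<\varphi(1-\delta,\delta)=1-\delta e^{-\delta}.\qedhere
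\]
\end{proof}

In contrast to Theorem~\ref{thm:main}, no single algorithm attains the optimal weighted ratio for all $\delta$. Let one predicted node be adjacent to two offline nodes of weights $1$ and $1/2$, and let it arrive first. To have ratio $1$ when $\delta(G)=0$, the algorithm must take the heavier node. If an adversarial node adjacent only to that node arrives next, then $\delta(G)=1/3$ and the ratio is $2/3<\rho(1/3)$.

The unweighted formula does return if the adversarial part is measured by its share of an optimal solution, as in~\cite{EKM}. With unit weights, the smallest such share equals $\delta(G)$.

\begin{theorem}
Suppose the algorithm is given $\mu\in[0,1]$ such that some maximum weight matching of $G$ collects at most a $\mu$ fraction of its weight at adversarial nodes. Then the optimal competitive ratio is $1-\mu e^{-\mu}$.
\end{theorem}

\begin{proof}
Hardness follows from Theorem~\ref{thm:hard}, with $d=\lfloor\mu n\rfloor$ and $n\to\infty$. For the algorithm, replace the constraint $(1-\delta)\,w\cdot(a+b)\le W$ in $\calQ$ by $w\cdot a\le\mu\,w\cdot(a+b)$. By Theorem~\ref{thm:rounding} and the minimax theorem, it again suffices to find a good $x\in\calP$ for each $(a,b)$ in this polytope. Take $x=b$, and write $a_u=\sigma_ut_u$ and $b_u=\sigma_u(1-t_u)$ with $\sigma_u,t_u\in[0,1]$. The first inequality in~\eqref{eq:scale}, with $q=1$, gives
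\[
\Phi(b,a)\ge\sum_uw_u\sigma_u\big(1-t_ue^{-t_u}\big).
\]
The average of the $t_u$ with weights $w_u\sigma_u$ is at most $\mu$, and $te^{-t}$ is concave and increasing on $[0,1]$. By Jensen's inequality, $\Phi(b,a)\ge(1-\mu e^{-\mu})\,w\cdot(a+b)$.
\end{proof}

\end{document}
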